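\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcsk}{\mathrm{LCS}_{k}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\HD}{d_H}
\newcommand{\kApproxLCS}{\textsf{LCS with Approximately $k$ Mismatches}\xspace}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Approximating longest common substring with $k$~mismatches: One algorithm and an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

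\begin{abstract}
Given two strings of length at most $n$, we look for a pair of substrings that differ in at most $(1+\eps)k$ positions and are at least as long as any pair that differs in at most $k$ positions. Gourdel, Kociumaka, Radoszewski, and Starikovskaya gave two algorithms for this task. One takes $n^{1+1/(1+2\eps)+o(1)}$ time on constant-size alphabets and relies on the near neighbour data structure of Andoni and Razenshteyn. The other is slower, but handles large alphabets in linear space. We derive both results from one short algorithm, which has the running time of the first and the space and generality of the second. The proof uses only the fast Fourier transform and textbook probability. In particular, it assumes no result on near neighbour search.
\end{abstract}

\section{Introduction}\label{sec:intro}
The length of the longest common substring is a fragile measure of similarity, since a single substitution can halve it. A natural remedy is to tolerate a few mismatches. For strings $X,Y$ of length at most $n$, let $\lcsk(X,Y)$ be the largest $\ell$ for which some length-$\ell$ substrings $S$ of $X$ and $T$ of $Y$ have Hamming distance $\HD(S,T)\le k$.

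Flouri et al.~\cite{FGKU} compute this value in quadratic time. Kociumaka, Radoszewski, and Starikovskaya~\cite{KRS} proved that a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis, and studied the following relaxation.

\begin{problem}[\kApproxLCS]
The input consists of strings $X,Y$ of length at most $n$, an integer $k\ge0$, and a constant $\eps>0$. Find substrings $S$ of $X$ and $T$ of $Y$ with $|S|=|T|\ge\lcsk(X,Y)$ and $\HD(S,T)\le(1+\eps)k$.
\end{problem}

For $\eps<2$, they solved it in $\Oh(n^{1+1/(1+\eps)}\log^2n)$ time and $\Oh(n^{1+1/(1+\eps)})$ space. The main theorem of Gourdel, Kociumaka, Radoszewski, and Starikovskaya~\cite[Theorem~2]{GKRS} gives two solutions for every constant $\eps>0$, both correct with high probability:
\begin{enumerate}[1)]
\item one with time and space $\Oh(n^{1+1/(1+2\eps)+o(1)})$, for constant-size alphabets;
\item one with time $\Oh(n^{1+1/(1+\eps)}\log^3n)$ and space $\Oh(n)$, for any alphabet size $\sigma=n^{\Oh(1)}$.
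\end{enumerate}
We give a simple proof of the following statement. It implies both 1) and 2), because $1/(1+2\eps)<1/(1+\eps)$.

\begin{theorem}\label{th:main}
For every constant $\eps>0$ and every alphabet size $\sigma=n^{\Oh(1)}$, there is an algorithm that solves \kApproxLCS with high probability in $n^{1+1/(1+2\eps)+o(1)}$ time and $\Oh(n)$ space.
\end{theorem}

In~\cite{GKRS}, the exponent in 1) comes from the data structure of Andoni and Razenshteyn~\cite{AR}, which is used as a black box and has a long analysis. Part 2) needs a separate algorithm, built from locality-sensitive hashing, fingerprints, sketches, two tests on collisions, and reservoir sampling. Both parts then use a strategy for searching with lies.

Our proof needs one sketch, ordinary binary search, and one recursive procedure that finds a close pair of unit vectors (Algorithm~\ref{alg:search}). The procedure tosses a coin, and either hashes the vectors or projects out the direction of a randomly chosen one. We analyse it from first principles. The gain is in the proof and in the asymptotic bounds: our $o(1)$ term decays slowly, and we do not propose a practical replacement for the implementation of~2) in~\cite{GKRS}.

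\subparagraph*{Related work.}
Our sketch is that of Kushilevitz, Ostrovsky, and Rabani~\cite{KOR}; it was computed for substrings by FFT in~\cite{KRS}. Fixing the length and searching among the sketches is the approach of~\cite{GKRS}. Our hashing step is the spherical hashing of~\cite{AINR,AR}, which goes back to~\cite{KMS}. Two further ideas are due to Andoni and Razenshteyn~\cite{AR}. The first is that either the data look random, so that spherical hashing works well, or many points share a direction, which allows progress of another kind. The second is to bound the size of a bucket conditionally on the close pair falling into it.

The construction in~\cite{AR} finds dense clusters by sampling, encloses them in smaller balls, cuts these into annuli, and tracks how the distance thresholds change. Andoni et al.~\cite{ALRW} simplified its analysis but kept the clustering. Andoni, Razenshteyn, and Shekel Nosatzki~\cite{ARN} gave a much simpler structure, which compares queries with pivots in the nodes of a tree, but has a larger exponent. What we add is the projection step, which replaces the clustering, and its analysis in Lemmas~\ref{lm:project} and~\ref{lm:angle}. The bound on the number of projections is a standard energy increment argument, as in~\cite{FK}.

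\section{Preliminaries}\label{sec:prelim}
Space is measured in words of $\Theta(\log n)$ bits. ``With high probability'' means with probability at least $1-n^{-\beta}$ for a constant $\beta$ of our choice. Hidden constants may depend on $\eps$ and $\beta$, and $n$ is assumed to be large. We fix
\[c=1+\eps,\qquad \rho=\frac1{2c-1}=\frac1{1+2\eps},\qquad t=\lceil\log\log n\rceil,\qquad \delta=\frac1t,\]
as well as two thresholds, whose ratio tends to $c$:
\[r=\delta+\delta^2,\qquad R=c\delta-2c^2\delta^2.\]
If $k=0$, we replace it by $1/(2c)$, which does not change the problem. Thus $k>0$.

\subparagraph*{Gaussian vectors.}
Let $g$ be a standard Gaussian vector. Its projections onto orthogonal subspaces are independent, and its projection onto a plane has density $e^{-\norm{z}^2/2}/(2\pi)$ at the point $z$. For $\norm{v}\le1$ and $a>0$, we have the tail bound
\begin{equation}\label{eq:tail}
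\Pr[\ip gv\ge a]\le\tfrac12e^{-a^2/2}.
\end{equation}

\subparagraph*{Sketches.}
We view letters as vectors in $\mathbb F_2^b$, where $b=\Oh(\log n)$. Fix a length $\ell\le n$ and draw $a_1,\dots,a_\ell\in\mathbb F_2^b$ independently: with probability $e^{-\delta/k}$ we set $a_i=0$, and otherwise we choose $a_i$ uniformly. For a string $S$ of length $\ell$, let $\chi(S)=(-1)^{\sum_ia_i\cdot S[i]}$. Using $d=\Theta(t^4\log n)$ independent copies of $\chi$, we define the unit vector
\[\sk(S)=\tfrac1{\sqrt d}\,\bigl(\chi_1(S),\dots,\chi_d(S)\bigr).\]

\begin{lemma}\label{lm:sketch}
With high probability, all length-$\ell$ substrings $S$ of $X$ and $T$ of $Y$ satisfy:
\begin{enumerate}[(a)]
\item if $\HD(S,T)\le k$, then $\ip{\sk(S)}{\sk(T)}\ge1-r$;
\item if $\HD(S,T)>ck$, then $\ip{\sk(S)}{\sk(T)}<1-R$.
\end{enumerate}
The sketches of any $\Oh(n/t^4)$ of these substrings can be computed in $n\log^{\Oh(1)}n$ time and $\Oh(n)$ space.
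\end{lemma}
\begin{proof}
The value $\chi(S)\chi(T)$ is a product of independent signs, one per position. A match contributes $1$, and a mismatch contributes a sign of mean $e^{-\delta/k}$. Hence $\ip{\sk(S)}{\sk(T)}$ has mean $e^{-\delta\HD(S,T)/k}$. By Hoeffding's inequality, it deviates from the mean by more than $\delta^2$ with probability at most $2e^{-d\delta^4/2}$. With a large enough constant in $d$, we can take a union bound over all pairs. Claims (a) and (b) now follow from $e^{-\delta}-\delta^2\ge1-r$ and $e^{-c\delta}+\delta^2\le1-c\delta+(c^2/2+1)\delta^2<1-R$.

For one copy of $\chi$, the sums $\sum_ia_i\cdot S[i]$ for all substrings of $X$ (or of $Y$) are obtained by adding up $b$ convolutions of binary sequences. We compute them one after another by FFT, each in $\Oh(n\log n)$ time and $\Oh(n)$ space~\cite{FP}. We keep only the requested sketches, which occupy $\Oh(dn/t^4)=\Oh(n\log n)$ bits.
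\end{proof}

\section{\texorpdfstring{\kApproxLCS}{LCS with Approximately k Mismatches}}\label{sec:klcs}
As in~\cite{GKRS}, we treat one length at a time.

\begin{problem}\label{pr:decision}
Given $X,Y,k,\eps$ and a length $\ell$, return either a \emph{witness}, that is, length-$\ell$ substrings of $X$ and $Y$ at Hamming distance at most $ck$, or NO. The answer NO is permitted only if $\ell>\lcsk(X,Y)$.
\end{problem}

The sketches turn this into a question about unit vectors, which the next theorem answers. Equal vectors that come from different positions count as different elements.

\begin{theorem}\label{th:pair}
Let $A$ and $B$ be sets of at most $n$ vectors from $\{\pm1/\sqrt d\}^d$. In $n^{1+\rho+o(1)}$ time and $\Oh(n)$ additional space, we can either report a pair $(u,w)\in A\times B$ with $\ip uw\ge1-R$ or give up. If some $(x,y)\in A\times B$ has $\ip xy\ge1-r$, then a pair is reported with high probability.
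\end{theorem}

We prove it in Section~\ref{sec:pair}, after deducing the main result.

\begin{proof}[Proof of Theorem~\ref{th:main}]
To solve Problem~\ref{pr:decision}, divide the length-$\ell$ substrings of $X$ into $t^4$ groups of size $\Oh(n/t^4)$, and do the same for $Y$. For each of the $t^8=n^{o(1)}$ pairs of groups in turn, compute the sketches and apply Theorem~\ref{th:pair}. Answer NO if nothing is reported. With high probability, every reported pair gives a witness by Lemma~\ref{lm:sketch}(b), and if $\ell\le\lcsk(X,Y)$, then some pair is reported by Lemma~\ref{lm:sketch}(a). This takes $n^{1+\rho+o(1)}$ time and $\Oh(n)$ space.

Now run a binary search, starting from $\ell_0=0$ and $\ell_1=\min\{|X|,|Y|\}+1$. A witness for the middle length $\ell$ sets $\ell_0=\ell$, and NO sets $\ell_1=\ell$. With high probability, all $\Oh(\log n)$ answers are correct, so at all times we hold a witness of length $\ell_0$ and have $\ell_1>\lcsk(X,Y)$. When $\ell_1=\ell_0+1$, this witness has length at least $\lcsk(X,Y)$.
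\end{proof}

\subsection{Proof of Theorem~\ref{th:pair}}\label{sec:pair}
The algorithm maintains a subspace $U$ of $\mathbb R^d$, spanned by the directions projected out so far. We write $v=v_U+v_\perp$, where $v_U\in U$ and $v_\perp$ is orthogonal to $U$. Let $\hat v=v_\perp/\norm{v_\perp}$, or $\hat v=0$ if $v_\perp=0$. We say that a vector $g$ \emph{catches} $v$ if $\ip g{\hat v}\ge t$. Set
\[m=\lfloor e^{t^2/2}\rfloor=n^{o(1)}\qquad\text{and}\qquad K=2t^4.\]
A \emph{trial} is a run of $\textsc{Search}(A,B,\{0\})$; see Algorithm~\ref{alg:search}. We perform $n^{\rho+o(1)}$ independent trials and output the first pair reported, if there is one. We use real arithmetic for now and discuss precision at the end.

\begin{algorithm}[ht]
\caption{$\textsc{Search}(A,B,U)$}\label{alg:search}
\begin{algorithmic}[1]
\State \textbf{if} $A$ or $B$ is empty, or the recursion depth exceeds $\log n$, \textbf{then return}
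\State Draw a \emph{pivot} $w\in B$ uniformly at random
\State \textbf{if} some $u\in A$ has $\ip uw\ge1-R$ \textbf{then} report $(u,w)$\label{ln:report}
\If{a fair coin shows heads}\Comment{projection step}
  \State Draw $\theta$ uniformly from the $K+1$ multiples of $\delta^4$ in $[-1,1]$
  \State $\textsc{Search}\bigl(A,\ \{v\in B:\theta\le\ip v{\hat w}<\theta+\delta^4\},\ U+\mathrm{span}(w)\bigr)$
\Else\Comment{hashing step}
  \State Draw independent standard Gaussian vectors $g_1,\dots,g_m\in\mathbb R^d$
  \State Let $A_j\subseteq A$ and $B_j\subseteq B$ hold the vectors caught by $g_j$ but by no earlier $g_i$
  \State \textbf{for} $j=1,\dots,m$ \textbf{do} $\textsc{Search}(A_j,B_j,U)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:complexity}
A trial takes $n^{1+o(1)}$ time and $\Oh(n)$ additional space.
\end{lemma}
\begin{proof}
At each depth, a vector belongs to at most one call, where it costs $m\log^{\Oh(1)}n$ time. We represent the sets by ranges in two arrays of indices, which a call rearranges to form the ranges of its children. The vectors $\hat v$ are recomputed whenever they are needed. Besides these arrays and $\Oh(n)$ shared scratch space, each of the $\Oh(\log n)$ active calls stores $m\log^{\Oh(1)}n=n^{o(1)}$ words.
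\end{proof}

For the rest of the proof, fix $x,y$ as in Theorem~\ref{th:pair}, so that $\ip xy\ge1-r$. A call $\textsc{Search}(A,B,U)$ with $s=\dim U$ is \emph{good} if $x\in A$, $y\in B$, and
\begin{equation}\label{eq:good}
\norm{x_U}^2+\norm{y_U}^2\ge s\delta^4,\qquad\quad\norm{v_U-y_U}^2\le s\delta^8\quad\text{for all }v\in B.
\end{equation}
The initial call is good. Since $x$ and $y$ are unit vectors, the first inequality forces $s\le K$. The second one then gives $\norm{v_U-y_U}\le2\delta^2$.

In a good call, we say that $v\in B$ is \emph{neutral} if
\[\ip xv<1-R,\qquad|\ip x{\hat v}|\le\delta^2,\qquad\text{and}\qquad|\ip y{\hat v}|\le\delta^2.\]
If many vectors are not neutral, then a random pivot makes progress. This costs a large factor in probability, but is needed at most $K+1$ times. Otherwise, hashing shrinks $B$ at the rate we want. We begin with the first case.

\begin{lemma}\label{lm:project}
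Consider a good call in which at least $|B|/m$ vectors of $B$ are not neutral. With probability at least $q=1/(2m(K+1))$, it reports a pair or has a good child whose subspace has dimension $s+1$.
\end{lemma}
\begin{proof}
With probability at least $q$, the pivot $w$ is not neutral, the coin shows heads, and $\theta$ is the value that keeps $y$ in the set. If $\ip xw\ge1-R$, then Line~\ref{ln:report} reports a pair. Otherwise, $\ip x{\hat w}^2+\ip y{\hat w}^2>\delta^4$. In particular $\hat w\ne0$, and the new subspace extends $U$ by the unit vector $\hat w$, which is orthogonal to $U$. Thus $\norm{x_U}^2+\norm{y_U}^2$ grows by more than $\delta^4$. For every $v$ that is kept, $\norm{v_U-y_U}^2$ grows by $\ip{v-y}{\hat w}^2\le\delta^8$. So the child satisfies~\eqref{eq:good}.
\end{proof}

For the second case, we first show that a single neutral vector certifies that the angle between $\hat x$ and $\hat y$ is small. This is where the exponent $\rho$ comes from.

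\begin{lemma}\label{lm:angle}
If a good call has a neutral vector, then $\norm{x_\perp},\norm{y_\perp}=\Omega(\delta)$ and $\ip{\hat x}{\hat y}\ge1-1/c-\Oh(\delta)$.
\end{lemma}
\begin{proof}
Let $\lambda=1-\ip{x_U}{y_U}$. For a neutral $v$, we have
\[1-R>\ip xv=\ip{x_U}{y_U}+\ip{x_U}{v_U-y_U}+\norm{v_\perp}\ip x{\hat v}\ge1-\lambda-3\delta^2,\]
so $\lambda\ge c\delta-\Oh(\delta^2)$. Hence
\[\ip{x_\perp}{y_\perp}=\ip xy-\ip{x_U}{y_U}\ge\lambda-r\ge\eps\delta-\Oh(\delta^2).\]
Both norms are at most $1$, so both are $\Omega(\delta)$. By the Cauchy--Schwarz inequality, $\ip{x_U}{y_U}+\norm{x_\perp}\norm{y_\perp}\le\norm{x_U}\norm{y_U}+\norm{x_\perp}\norm{y_\perp}\le1$, that is, $\norm{x_\perp}\norm{y_\perp}\le\lambda$. Therefore $\ip{\hat x}{\hat y}\ge(\lambda-r)/\lambda\ge1-1/c-\Oh(\delta)$.
\end{proof}

\begin{lemma}\label{lm:hash}
There is a constant $C=C(\eps)$ with the following property. Consider a good call in which fewer than $|B|/m$ vectors of $B$ are not neutral. With probability at least $m^{-\rho-C\delta}$, it has a good child $\textsc{Search}(A_j,B_j,U)$ with $|B_j|\le m^{-1+C\delta}|B|$.
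\end{lemma}
\begin{proof}
Note that $m^\delta=e^{\Theta(t)}$, so $m^{\Oh(\delta)}$ absorbs constants and factors $e^{\Oh(t)}$. Let
\[\alpha=\ip{\hat x}{\hat y}\qquad\text{and}\qquad z=\frac{t+1}{1+\alpha}\,(\hat x+\hat y),\]
so that $\ip z{\hat x}=\ip z{\hat y}=t+1$. Lemma~\ref{lm:angle} and the identity $2/(2-1/c)=1+\rho$ give
\[\norm z^2=\frac{2(t+1)^2}{1+\alpha}\le(1+\rho)t^2+\Oh(t).\]
For a neutral $v$, the same lemma gives $|\ip{\hat x}{\hat v}|=|\ip x{\hat v}|/\norm{x_\perp}=\Oh(\delta)$, and likewise for $y$. Hence $|\ip z{\hat v}|=\Oh(t\delta)=\Oh(1)$.

First consider one Gaussian vector $g=g'+g''$, where $g'$ is its projection onto a fixed two-dimensional subspace containing $\hat x$ and $\hat y$. Let $E$ be the event $\norm{g'-z}\le1$. Integrating the density over this disc, we get
\[\Pr[E]\ge\tfrac12e^{-(\norm z+1)^2/2}\ge m^{-1-\rho-\Oh(\delta)}.\]
Condition on $E$. Then $g$ catches both $x$ and $y$. A neutral $v$ has $\ip{g'}{\hat v}=\Oh(1)$, so it is caught only if $\ip{g''}{\hat v}\ge t-\Oh(1)$. Since $g''$ is independent of $E$, this has probability at most $m^{-1+\Oh(\delta)}$ by~\eqref{eq:tail}. Even if all the other vectors of $B$ are caught, the expected number of caught vectors of $B$ is at most $m^{-1+\Oh(\delta)}|B|$. Call $g$ \emph{lucky} if $E$ holds and $g$ catches at most twice this many vectors of $B$. By Markov's inequality, $g$ is lucky with probability at least $\Pr[E]/2$.

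Now consider $g_1,\dots,g_m$. By~\eqref{eq:tail}, each of them catches $x$ or $y$ with probability at most $1/m$. The $m$ events ``$g_j$ is lucky and no earlier $g_i$ catches $x$ or $y$'' are disjoint. So the probability that the coin shows tails and one of these events occurs is at least
\[\tfrac12\cdot m\cdot(1-1/m)^{m-1}\cdot\tfrac12\Pr[E]\ge m^{-\rho-\Oh(\delta)}.\]
In that case $x\in A_j$, $y\in B_j$, and $|B_j|\le m^{-1+\Oh(\delta)}|B|$. The child inherits~\eqref{eq:good}, because $U$ is unchanged.
\end{proof}

It remains to multiply the probabilities along a path of good calls.

\begin{corollary}\label{cor:success}
A trial reports a pair with probability at least $n^{-\rho-o(1)}$.
\end{corollary}
\begin{proof}
Let $M=m^{1-C\delta}$ and $\rho'=(\rho+C\delta)/(1-C\delta)=\rho+o(1)$. In these terms, Lemma~\ref{lm:hash} shrinks $B$ by a factor of at least $M$ with probability at least $M^{-\rho'}$.

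Define the \emph{height} of a good call as $h=K-s+\log_M|B|\ge0$. The child provided by either Lemma~\ref{lm:project} or Lemma~\ref{lm:hash} has height at most $h-1$. We show by induction on $\lfloor h\rfloor$ that a good call at depth at most $\log n-h$ leads to a report with probability at least
\[q^{K+1-s}\,|B|^{-\rho'}.\]
If Lemma~\ref{lm:project} applies, the probability is at least $q\cdot q^{K-s}|B|^{-\rho'}$. Otherwise Lemma~\ref{lm:hash} applies, and the probability is at least $M^{-\rho'}\cdot q^{K+1-s}(|B|/M)^{-\rho'}$. Both expressions equal the claimed bound. This includes the base case $h<1$: there no such child can exist, so Lemma~\ref{lm:project} must apply and the call itself reports with probability at least $q$.

The initial call has height at most $K+\log_Mn=o(\log n)$. It therefore leads to a report with probability at least $q^{K+1}n^{-\rho'}$, and $q^{K+1}=e^{-\Oh(t^6)}=n^{-o(1)}$.
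\end{proof}

Consequently, $\lceil q^{-K-1}n^{\rho'}\log^2n\rceil=n^{\rho+o(1)}$ trials report a pair with high probability. They all reuse the same memory, so Lemma~\ref{lm:complexity} completes the proof of Theorem~\ref{th:pair}.

\subparagraph*{Precision.}
The same bounds hold on the word RAM. We may round $R$ down to a multiple of $\delta^2$, which affects none of the estimates. For a large constant $\gamma$, we approximate the probability $e^{-\delta/k}$ and the Gaussian coordinates to within $n^{-\gamma}$. Since $\ip g{\hat v}$ is standard normal (or zero), this changes a given random choice, or a given test $\ip g{\hat v}\ge t$, with probability $\Oh(\sqrt d\,n^{-\gamma})$. There are $\Oh(n^2)$ choices and tests in total, so with high probability none of them changes. Everything else can be done exactly. The subspace $U$ is spanned by vectors from $\{\pm1\}^d$, so the projection onto it is a rational matrix with $\log^{\Oh(1)}n$ bits. Each test then compares a rational number with a signed square root of a rational number, and is decided by squaring in $\log^{\Oh(1)}n$ time.

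\end{document}
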